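# One estimate for small global solutions of the dissipative generalized Constantin–Lax–Majda equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lushnikov, Siegel and Silantyev proved that the periodic generalized Constantin–Lax–Majda equation with dissipation $\Lambda^\sigma$ has global solutions for small data. They gave one proof for the Wiener algebra ($\sigma\ge1$) and a different one for $L^2$ ($\sigma>1$). We obtain both theorems from a single elementary convolution inequality. The same argument covers $L^2$ data at $\sigma=1$. It also gives explicit constants, analyticity, and uniqueness among all solutions that are bounded in $L^2$.

## 1. Introduction

Let $a,\mu\in\mathbb R$ and $\sigma\ge 1$. On $\mathbb R/2\pi\mathbb Z$ we consider

$$
\omega_t+au\omega_x=\omega H\omega+\mu H\omega-\Lambda^\sigma\omega,\qquad u_x=H\omega,\qquad \omega(0)=g. \tag{1}
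$$

The operators $H$ and $\Lambda$ have symbols $-i\operatorname{sgn}k$ and $|k|$, and $u$ has mean zero. This is the equation studied in [1], where $\mu$ is the mean vorticity $\omega_{av}$.

Write $w=\sum_k w_ke^{ikx}$. Throughout, **$\|w\|_p$ is the $\ell^p$ norm of the Fourier coefficients.** Thus $\|w\|_1$ is the norm of the Wiener algebra $B_0$, and $\|w\|_{L^2}=\sqrt{2\pi}\,\|w\|_2$. We also put $\|w\|_{\dot H^\eta}^2=\sum_k|k|^{2\eta}|w_k|^2$.

As in [1], solutions are mild solutions. A *solution on $[0,T]$* is a real function $\omega$, bounded in $L^2$, whose Fourier coefficients satisfy

$$
\omega_k(t)=e^{-\lambda_kt}g_k+\int_0^te^{-\lambda_k(t-s)}N(\omega(s))_k\,ds, \tag{2}
$$

where

$$
\lambda_k=|k|^\sigma+i\mu\operatorname{sgn}k,\qquad N(\omega)=(1+a)\,\omega H\omega-a(u\omega)_x .
$$

A *global solution* is a solution on every $[0,T]$.

### Known results

The main result of [1] consists of the following two theorems, numbered as in the arXiv version.

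**Theorem A** ([1, Theorem 3.1]). *Let $\sigma\ge1$ and $0<\varpi<1$. Let $g$ have mean zero and satisfy*

$$
\|g\|_1<\frac{1-\varpi}{4(|1+a|+|a|)} .
$$

*Then (1) has a unique solution in the space $\mathcal B^0_\varpi$ of all $\omega\in C([0,\infty);B_0)$ with $\sum_k\sup_{t\ge0}e^{\varpi t|k|}|\omega_k(t)|<\infty$.*

**Theorem B** ([1, Theorem 4.7]). *Let $\sigma>1$ and $\frac12<\eta<\min(1,\sigma-\frac12)$. If $\|g\|_{L^2}$ is small enough, then (1) has a unique solution in the space $X^\eta_\infty$ defined by*

$$
\sup_{t>0}\|\omega(t)\|_{L^2}<\infty,\qquad \sup_{t>0}t^{\eta/\sigma}\|\omega(t)\|_{\dot H^\eta}<\infty .
$$

In [1], Theorem A is proved by the method of Duchon and Robert [6], using a scale of weighted Banach algebras. Theorem B is proved separately, by Kato's method. That proof uses six lemmas: three semigroup smoothing estimates, a lattice sum, a singular time integral and a Sobolev product estimate. It then makes four different estimates of the Duhamel term, and appeals to a continuation argument for uniqueness.

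For $a=0$, Sakajo [9] had earlier obtained global solutions by Fourier series, and [10] extends the Wiener algebra theory to $\sigma\ge0$. Ambrose, Lopes Filho and Nussenzveig Lopes [2] use a two-norm method to prove existence and analyticity for rougher data. They treat pseudomeasures and data with $\sum|k|^{-\sigma/2}|g_k|<\infty$. The latter class contains all mean-zero $L^2$ data exactly when $\sigma>1$. Their solution spaces differ from those of Theorems A and B.

### The result

Put

$$
A=\max(1,|a|),\qquad \kappa_1=1,\qquad \kappa_2=\pi/\sqrt3 .
$$

By Hölder's inequality, $\sum_{j\ne0}|w_j|/|j|\le\kappa_p\|w\|_p$ for $p=1,2$.

**Theorem 1.** *Let $\sigma\ge1$, $p\in\{1,2\}$ and $\varpi,\delta\ge0$. Let $g$ be real with mean zero, and suppose that*

$$
4A\kappa_p\,e^{2\delta}\|g\|_p<1-\varpi-\delta. \tag{3}
$$

*Then (1) has a global solution $\omega$, continuous in $t$ for the norm $\|\cdot\|_p$, such that*

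$$
|\omega_k(t)|\le M_k\,e^{-(\varpi t+\delta t^{1/\sigma})|k|}\qquad\text{for a sequence $M$ with }\ \|M\|_p\le2e^\delta\|g\|_p. \tag{4}
$$

*Every solution with datum $g$ on any interval $[0,T]$ coincides with $\omega$ there.*

### What is new

The main contribution is the proof, which yields Theorems A and B together from one norm and one bilinear estimate. It rests on two observations.

1. Stretching and advection combine into a single term, whose Fourier multiplier is at most $A$ times that of $(u\omega)_x$.
2. For $L^2$ data too, one can take the supremum in time mode by mode, before summing over modes. The only time integral to compute is then that of an exponential.

The only tools are the inequalities of Hölder and Young and the contraction principle. None of the lemmas of [1], or any substitute for them, is needed.

Theorem 1 also improves on [1] in the following ways.

- Theorem B holds for all $\sigma\ge1$ and all $\eta>0$, under the explicit condition $\|g\|_{L^2}\le 1/(3A)$. To my knowledge the endpoint $\sigma=1$ is new for general $a$.
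- These $L^2$ solutions are analytic for $t>0$, as was expected but not proved in [1] (compare [2]).
- The constant $|1+a|+|a|$ in Theorem A is replaced by $A$, which is strictly smaller unless $-1\le a\le0$.
- Uniqueness requires no smallness, smoothness or decay of the competing solution.

The individual devices are classical. The cancellation in Step 1 is the Fourier form of the Tricomi identity, on which the solution of the model with $a=0$ is based [5, 9]. Placing the time norm inside the frequency sum goes back to Duchon–Robert [6] and Chemin–Lerner [4]. The weight $e^{\delta t^{1/\sigma}|k|}$ is handled as in Lemarié-Rieusset [8]. The factor $e^{-Lt}$ in Step 3 is Bielecki's device from ODE theory.

## 2. Proof of Theorem 1

Since $H$ is skew-adjoint, $N(\omega)$ has mean zero. So every solution conserves its mean, which here is zero. All indices $j,k,l$ in this section are nonzero integers.

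### Step 1. The nonlinearity is a single term

Since $u_j=-\omega_j/|j|$, we have

$$
N(\omega)_k=iak\sum_{j+l=k}\frac{\omega_j}{|j|}\,\omega_l\;-\;i(1+a)\sum_{j+l=k}\operatorname{sgn}(j)\,\omega_j\omega_l .
$$

Both sums converge absolutely for $\omega\in L^2$. In the second sum, the terms with $jl<0$ cancel in pairs under $j\leftrightarrow l$. In the remaining terms, $\operatorname{sgn}j=\frac jk\cdot\frac k{|j|}$ with $0<\frac jk<1$. Hence

$$
N(\omega)_k=ik\sum_{j+l=k}c_{jl}\,\frac{\omega_j}{|j|}\,\omega_l,
\qquad
c_{jl}=\begin{cases}a,& jl<0,\\[2pt] a-(1+a)\dfrac{j}{j+l},& jl>0.\end{cases}
$$

Each $c_{jl}$ lies between $a$ and $-1$, so $|c_{jl}|\le A$. Equation (2) now reads $\omega=f+B(\omega,\omega)$, where

$$
f_k(t)=e^{-\lambda_kt}g_k,\qquad
B(v,w)_k(t)=ik\int_0^te^{-\lambda_k(t-s)}\sum_{j+l=k}c_{jl}\,\frac{v_j(s)}{|j|}\,w_l(s)\,ds .
$$

### Step 2. Existence

Let $\rho(t)=\varpi t+\delta t^{1/\sigma}$ and $\gamma=1-\varpi-\delta\in(0,1]$. Define

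$$
w_k^*=\sup_{t\ge0}e^{\rho(t)|k|}|w_k(t)|,\qquad \|w\|_E=\|w^*\|_p .
$$

Let $E$ be the Banach space of families of continuous functions $w_k$ on $[0,\infty)$ with $w_{-k}=\overline{w_k}$ and $\|w\|_E<\infty$. By dominated convergence, its elements are continuous in $t$ for $\|\cdot\|_p$. The map $B$ preserves the condition $w_{-k}=\overline{w_k}$, because $\lambda_{-k}=\overline{\lambda_k}$ and $c_{-j,-l}=c_{jl}\in\mathbb R$.

For $0\le s\le t$ we have

$$
(t^{1/\sigma}-s^{1/\sigma})|k|\le\big((t-s)|k|^\sigma\big)^{1/\sigma}\le1+(t-s)|k|^\sigma .
$$

Together with $|k|\le|k|^\sigma$, this gives

$$
e^{\rho(t)|k|}\,\big|e^{-\lambda_k(t-s)}\big|\le e^\delta\,e^{-\gamma|k|(t-s)}\,e^{\rho(s)|k|}. \tag{5}
$$

Taking $s=0$ shows that $\|f\|_E\le r:=e^\delta\|g\|_p$. Using (5) and $|k|\le|j|+|l|$ in the definition of $B$, we get

$$
e^{\rho(t)|k|}|B(v,w)_k(t)|\le Ae^\delta\sum_{j+l=k}\frac{v_j^*}{|j|}\int_0^t|k|e^{-\gamma|k|(t-s)}\,e^{\rho(s)|l|}|w_l(s)|\,ds. \tag{6}
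$$

The integral is at most $w_l^*/\gamma$. This is the key estimate:

$$
\boxed{\;B(v,w)^*_k\le\frac{Ae^\delta}{\gamma}\sum_{j+l=k}\frac{v^*_j}{|j|}\,w^*_l\;} \tag{7}
$$

Young's inequality $\|x*y\|_p\le\|x\|_1\|y\|_p$ now gives

$$
\|B(v,w)\|_E\le K\|v\|_E\|w\|_E,\qquad K=A\kappa_pe^\delta/\gamma .
$$

Hypothesis (3) says that $4Kr<1$. On the closed ball $\|w\|_E\le2r$, the map $w\mapsto f+B(w,w)$ takes values of norm at most $r+4Kr^2\le2r$, and has Lipschitz constant at most $4Kr$. It therefore has a fixed point $\omega$. This is a global solution, and it satisfies (4) with $M=\omega^*$. Moreover, by (3),

$$
A\sum_j\frac{|\omega_j(t)|}{|j|}\le2A\kappa_pr\le\frac12\qquad\text{for all }t\ge0. \tag{8}
$$

### Step 3. Uniqueness

Let $v$ be any solution on $[0,T]$ with datum $g$, and let $R=\sup_{t\le T}\|v(t)\|_2$. The difference $d=v-\omega$ satisfies $d=B(\omega,d)+B(d,v)$.

Fix $L>8A^2R^2$, and let $S\ge0$ be the least constant such that

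$$
|d_k(t)|\le S\,e^{Lt}\frac{|k|}{L+|k|}\qquad\text{for all $k$ and all }t\in[0,T].
$$

It is finite because the $d_k(t)$ are uniformly bounded. By (8), the Cauchy–Schwarz inequality and $\sum_j(L+|j|)^{-2}\le2/L$,

$$
A\sum_{j+l=k}\left(\frac{|\omega_j(s)|}{|j|}\,|d_l(s)|+\frac{|d_j(s)|}{|j|}\,|v_l(s)|\right)\le\theta Se^{Ls},
\qquad \theta:=\frac12+AR\sqrt{\frac2L}<1 .
$$

Consequently

$$
|d_k(t)|\le\theta S\int_0^t|k|e^{-|k|(t-s)}e^{Ls}\,ds\le\theta S\,e^{Lt}\frac{|k|}{L+|k|}.
$$

Thus $S\le\theta S$, so $S=0$ and $v=\omega$. ∎

## 3. Theorems A and B

Elements of $\mathcal B^0_\varpi$ and of $X_\infty^\eta$ are bounded in $L^2$. So Theorem 1 gives uniqueness in the whole of each space, and only existence remains.

**Proof of Theorem A.** Take $p=1$ and $\delta=0$. Since $A\le|1+a|+|a|$, the hypothesis of Theorem A implies (3). The bound (4) and continuity in $\|\cdot\|_1$ say that $\omega\in\mathcal B^0_\varpi$. ∎

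**Proof of Theorem B, for all $\sigma\ge1$ and $\eta>0$.** Suppose that $\|g\|_{L^2}\le1/(3A)$. We may assume that $g$ has mean zero. Indeed, subtracting the conserved mean $m$ only replaces $\mu$ by $\mu+m$ in (1), and does not increase $\|g\|_{L^2}$. Now

$$
4A\kappa_2\|g\|_2\le\sqrt{8\pi/27}<1 ,
$$

so (3) holds with $p=2$ for some absolute constants $\varpi,\delta>0$. By (4), $\|\omega(t)\|_2\le\|M\|_2$. Putting $y=t^{1/\sigma}|k|$ in (4), we also get

$$
t^{\eta/\sigma}\|\omega(t)\|_{\dot H^\eta}\le\Big(\sup_{y\ge0}y^\eta e^{-\delta y}\Big)\|M\|_2 .
$$

Hence $\omega\in X^\eta_\infty$. ∎

In both cases, (4) also shows that $\omega(t)$ is analytic in the strip $|\operatorname{Im}x|<\varpi t+\delta t^{1/\sigma}$, and that it converges exponentially to its mean.

## 4. A complement: only the velocity has to be small

This section is not needed for Theorems A and B. It shows that their two smallness conditions are special cases of one weaker condition, on the Wiener norm $\|u(0)\|_1=\sum_{k\neq0}|g_k|/|k|$ of the initial velocity. We combine (6) with a norm of the type used for the Navier–Stokes equations by Lei–Lin [7] and Bae [3], and for (1) in [2].

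**Proposition 2.** *Theorem 1 remains true if (3) is replaced by*

$$
\|g\|_p<\infty,\qquad 4Ae^{2\delta}\|u(0)\|_1<1-\varpi-\delta .
$$

*Proof.* Keep the notation of Step 2. Put $K'=Ae^\delta/\gamma$ and $r'=e^\delta\|u(0)\|_1$, so that $4K'r'<1$. Define

$$
w_k^\sharp=\max\left(\frac{w_k^*}{|k|},\ \gamma\int_0^\infty e^{\rho(t)|k|}|w_k(t)|\,dt\right),\qquad [w]=\sum_{k\ne0}w_k^\sharp .
$$

By (5) with $s=0$, we have $[f]\le r'$. We use (6) twice: once bounding $e^{-\gamma|k|(t-s)}$ by $1$, and once integrating over $t$. Together these give $B(v,w)_k^\sharp\le K'\sum_{j+l=k}v_j^\sharp w_l^\sharp$. From this and (7),

$$
[B(v,w)]\le K'[v][w],\qquad \|B(v,w)\|_E\le K'[v]\,\|w\|_E .
$$

The set $\{w\in E:[w]\le2r',\ \|w\|_E\le2r\}$ is complete for the metric $[v-w]$, by Fatou's lemma. By the two bounds above, $w\mapsto f+B(w,w)$ maps this set into itself, with Lipschitz constant at most $4K'r'<1$.

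The fixed point $\omega$ satisfies (4). It also satisfies $A\sum_j|\omega_j(t)|/|j|\le2Ar'\le\frac12$, so Step 3 applies unchanged. ∎

For example, $g=b\sin nx$ gives a global analytic solution for every $\sigma\ge1$ whenever $|b|<n/(4A)$. Such data can be arbitrarily large in both $B_0$ and $L^2$.
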